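# Weetman's conjecture and a logarithmic diameter bound for locally strongly regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weetman conjectured in 1994 that every connected locally strongly regular graph is finite. K. Chen recently proved this for local parameters $(v,k,\lambda,\mu)$ with $\mu\ge2$, with the diameter bound $4v/(k+4)$. We settle the remaining case $\mu=1$, which completes the proof of the conjecture. We also show that the diameter is at most $5\log_2(v/k)+O(1)$ unless the local graphs are square lattice graphs or triangular graphs. The logarithmic order is best possible, and both exceptions are necessary.

## 1. Introduction

Strongly regular graphs are taken to be finite, connected and non-complete. A connected, possibly infinite graph $\Gamma$ is *locally* $\mathrm{SRG}(v,k,\lambda,\mu)$ if the neighbourhood of every vertex induces a strongly regular graph with these parameters. These *local graphs* need not be isomorphic.

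**Conjecture** (Weetman [10]; see [5, Conjecture 1.14]). Every locally strongly regular graph is finite.

### Previous results

- Weetman [10] proved $\operatorname{diam}\Gamma\le k+1$ if $v\le 2k+1$, if $\mu>\lambda$, or if the local graphs are point graphs of partial geometries.
- Brouwer extended this to $\mu\ge\lambda$ and to $v\le195$ (see [5, §1.4]).
- Chen [5, Theorem 1.15] proved
$$\operatorname{diam}\Gamma\le \frac{4v}{k+4}\qquad\text{whenever }\mu\ge2. \tag{1}$$
He also gave logarithmic bounds for amply regular graphs of sufficiently large valency [5, Theorem 1.4]. Locally strongly regular graphs need not be amply regular.

This left the conjecture open for $\mu=1$, $\lambda\ge2$. No strongly regular graph with such parameters is known, and whether one exists is a long-standing open problem. Our proof does not depend on the answer.

### New results

**Theorem A.** If $\Gamma$ is locally $\mathrm{SRG}(v,k,\lambda,1)$ with $\lambda\ge1$, then
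$$\operatorname{diam}\Gamma\le134\ln(16v/k)+12.$$
Consequently Weetman's conjecture is true.

**Theorem B.** There is an absolute constant $C_0$ such that every locally $\mathrm{SRG}(v,k,\lambda,\mu)$ graph satisfies
$$\operatorname{diam}\Gamma\le5\log_2(v/k)+C_0,$$
unless its local graphs are square lattice graphs or triangular graphs.

Theorem B improves (1) exponentially. The alternating forms graphs over $\mathbb F_2$ show that the coefficient $5$ cannot be replaced by anything below $1/2$.

For graphs that are locally a generalized quadrangle of order $(s,t)$, the classical diameter bound is $s+1$ [4]. We obtain a constant.

**Theorem C.** Connected graphs whose local graphs are point graphs of generalized quadrangles of order $(s,t)$, with $s,t\ge2$, have diameter bounded by an absolute constant. If $t\ge600$, the diameter is at most $8$.

We use (1) only for finitely many parameter sets.

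### Method

Jin, Koolen and Lv [6, Lemmas 4.1–4.3] restrict amply regular graphs of diameter at least four by two counts. One is a second-moment count of common neighbours between consecutive spheres. The other takes two middle vertices of a pair at distance two and measures how their continuations overlap one layer further out.

We use two weighted counts that loosely resemble these. The first (Lemma 3) shows that, for $\mu\ge2$ and large non-exceptional parameters, one step of the random walk contracts the variance of a function on neighbourhoods. For $\mu=1$ this estimate gives no contraction. There the second count shows that, one step later, the contributions of two adjacent middle vertices are nearly orthogonal. Averaging them gains a factor close to $2$, which is enough.

The passage from variance contraction to a diameter bound is a Bakry–Émery-type argument, as in [8] and [5, §2].

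## 2. Preliminaries

Throughout, $\Gamma$ is locally $\mathrm{SRG}(v,k,\lambda,\mu)$, so $\Gamma$ is $v$-regular. Write $N(x)$ for the neighbourhood of $x$, and put $N(x,y)=N(x)\cap N(y)$. Let $\Gamma_x$ be the local graph at $x$ and $M_x$ its adjacency matrix. If $d(x,z)=2$, then $N(x,z)$ induces a $\mu$-regular graph, because the neighbours of $u$ in it are the common neighbours of $x$ and $z$ in $\Gamma_u$.

Suppose $\mu=k$. Then $N(x,z)$ is a $k$-regular subgraph of the connected $k$-regular graph $\Gamma_z$. So $N(z)\subseteq N(x)$, and $\Gamma$ has diameter $2$. **From now on assume $\mu<k$**, that is, the local graphs are primitive.

Their eigenvalues are $k>\theta>-m$, with $\theta>0$ and $1<m<k$. We have
$$k-\mu=\theta m,\quad \lambda-\mu=\theta-m,\quad b:=k-\lambda-1=(\theta+1)(m-1),\quad v=1+k+\frac{kb}{\mu}. \tag{2}$$

We use the following facts about primitive strongly regular graphs. For the first two see [3].

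- **(F1)** The numbers $\theta,m$ are integers, except possibly for the conference parameters $(4\mu+1,2\mu,\mu-1,\mu)$, where $\theta=m-1=(\sqrt v-1)/2$. In particular $\theta\ge1$ if $\mu\ge2$. The multiplicity of $\theta$ is $(m-1)k(k+m)/(\mu(\theta+m))$.
- **(F2)** The multiplicity $e$ of either $\eta\in\{\theta,-m\}$ satisfies $v\le e(e+3)/2\le2e^2$. Since $e\eta^2\le vk\le v^2$, this gives $\max(\theta,m)/v\le(2/v)^{1/4}$.
- **(F3)** (Neumaier [9, Theorem 3.1].) If $m$ is an integer, then $\mu\le m^3(2m-3)$.
- **(F4)** (Koolen, Lv, Markowsky and Park [7, Theorem 1.3].) Suppose $m$ is an integer and $\lambda>\frac83m(\mu-1)-\frac23\mu+3m-\frac{10}3$. Then the graph is the point graph of a partial geometry, namely a Latin square graph or the block graph of a Steiner system. For $m=2$ these are the square lattice and triangular graphs. The hypotheses hold whenever $\lambda>3m\mu$.

Let $A$ be the adjacency operator of $\Gamma$, and put $P=A/v$. For finitely supported $g$, write $\langle g,f\rangle=\sum_y g(y)f(y)$ and $|g|^2=\langle g,g\rangle$. Functions on subsets are extended by zero.

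Let $H_x$ be the space of real functions on $N(x)$ with sum zero. For $f:V(\Gamma)\to\mathbb R$ define
$$D(f)=\sup_x\Big(\sum_{u\in N(x)}\big(f(u)-Pf(x)\big)^2\Big)^{1/2}.$$
Equivalently, $D(f)$ is the least constant such that $|\langle g,f\rangle|\le|g|\,D(f)$ for all $x$ and all $g\in H_x$. We say that $P^n$ *has factor* $q$ if $D(P^nf)\le qD(f)$ whenever $D(f)<\infty$.

**Lemma 1.** If $P^n$ has factor $q$ and $\delta:=2q\sqrt{v/k}<1$, then $\operatorname{diam}\Gamma\le(2n+2)/(1-\delta)$.

*Proof.* Let $x\sim u$. By Cauchy–Schwarz, the mean of any function $\varphi$ over the $k$-set $N(x,u)$ is within $D(\varphi)/\sqrt k$ of both $P\varphi(x)$ and $P\varphi(u)$. So $P\varphi$ is Lipschitz with constant $2D(\varphi)/\sqrt k$.

Fix a vertex $o$ and take $f=d(o,\cdot)$. Then $D(f)\le\sqrt v$, so $P^{n+1}f$ is $\delta$-Lipschitz. It differs from $f$ by at most $n+1$ at every vertex. Hence $d(o,y)\le2n+2+\delta\, d(o,y)$ for all $y$. ∎

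## 3. A transfer identity and its second moments

For an edge $xu$, put $F(x,u)=N(u)\setminus(N(x)\cup\{x\})$. In $\Gamma_u$, the vertices at distance one and two from $x$ form the sets $N(x,u)$ and $F(x,u)$.

Let $C=C_{xu}$ be the adjacency matrix of the $\lambda$-regular graph on $N(x,u)$. Let $B=B_{xu}$ be the adjacency matrix between the two sets, with rows indexed by $F(x,u)$. Its row sums are $\mu$ and its column sums are $b$. Restricting $M_u^2=(k-\mu)I+(\lambda-\mu)M_u+\mu J$ to $N(x,u)$ gives
$$B^{\mathsf T}Bw=\sigma(C)w\quad\text{if }\textstyle\sum w=0,\qquad\text{where }\sigma(\xi)=(\theta-\xi)(m+\xi). \tag{3}$$

For $g\in H_x$, let $h\in H_x$ be the unique solution of $h-M_xh/k=g$. For $u\in N(x)$ define
$$(W_{xu}g)(s)=h(s)-\frac{(M_xh)(u)}{k}\quad(s\in N(x,u)),\qquad T_{xu}g=\frac1\mu B_{xu}W_{xu}g .$$
Thus $W_{xu}g$ is the restriction of $h$ to $N(x,u)$ minus its mean. It has sum zero, and therefore $T_{xu}g\in H_u$.

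**Lemma 2.** For every $g\in H_x$ and every $f$,
$$\langle g,Af\rangle=\langle M_xg,f\rangle+\sum_{u\in N(x)}\langle T_{xu}g,f\rangle .$$

*Proof.* The coefficient of $f(z)$ on the left is $\sum_{u\in N(x,z)}g(u)$. This is $0$ for $z=x$ and $(M_xg)(z)$ for $z\sim x$, in agreement with the right side. If $d(x,z)=2$, the $\mu$-regularity of $N(x,z)$ gives
$$\sum_{u\in N(x,z)}(T_{xu}g)(z)=\sum_{u\in N(x,z)}\Big(h(u)-\frac{(M_xh)(u)}k\Big)=\sum_{u\in N(x,z)}g(u).\qquad∎$$

By Cauchy–Schwarz over the $v$ neighbours of $x$, Lemma 2 gives the following criterion, in which the hypothesis is required for all $x$ and all $g\in H_x$:
$$\sum_u|T_{xu}g|^2\le rv|g|^2\quad\Longrightarrow\quad P\text{ has factor }\sqrt r+\frac{\max(\theta,m)}{v}. \tag{4}$$

Decompose $g=g^{(\theta)}+g^{(-m)}$ into eigenvectors of $M_x$. For a function $\phi$ of $\eta\in\{\theta,-m\}$ put
$$E_g[\phi]=\sum_\eta\phi(\eta)\,\frac{k(k+\eta)}{k-\eta}\,|g^{(\eta)}|^2,\qquad\text{and let}\qquad\tau(\eta)=\frac{\lambda\eta}{k+\eta}.$$

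**Lemma 3.** With $w_u=W_{xu}g$, and sums over $u\in N(x)$:

- (a) $\sum_u|w_u|^2=k|h|^2-|M_xh|^2/k=E_g[1]$;
- (b) $\sum_u\langle w_u,C_{xu}w_u\rangle=E_g[\tau]$;
- (c) $\sum_u\sum_{s\in N(x,u)}w_u(s)\,w_s(u)=E_g[-\eta/k]$;
- (d) $\sum_u|C_{xu}w_u|^2\ge E_g[\tau^2]$.

*Proof.* Write $M=M_x$. Every vertex of $\Gamma_x$ lies in $k$ of the sets $N(x,u)$, and every edge lies in $\lambda$ of them. Expanding, the sums in (a), (b) and (c) are respectively
$$\langle h,(kI-M^2/k)h\rangle,\qquad \lambda\langle h,(M-M^2/k)h\rangle,\qquad\langle h,(M^3/k^2-M)h\rangle .$$
Substituting $h=\sum_\eta\frac{k}{k-\eta}g^{(\eta)}$ proves (a)–(c).

For (d), put $w'_u=W_{xu}\big(\sum_\eta\tau(\eta)g^{(\eta)}\big)$. By (a) and the polarization of (b),
$$\sum_u|w_u'|^2=\sum_u\langle w'_u,C_{xu}w_u\rangle=E_g[\tau^2].$$
Now expand $\sum_u|C_{xu}w_u-w'_u|^2\ge0$. ∎

## 4. The case $\mu=1$

**Proposition 4.** Let $\mu=1$ and $\lambda\ge1$. Then $P^2$ has factor $0.97$. For all but finitely many such parameter sets it has factor $3/4$.

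### 4.1. The parameters

Put $a=\lambda+1\ge2$. Since $\mu=1$, the graph on $N(x,u)$ contains no induced path with two edges. So it is a disjoint union of $j=k/a$ cliques of size $a$. Every edge of a local graph therefore lies in a unique maximal clique, of size $a+1$. Also
$$C^2=(\lambda-1)C+\lambda I,\qquad B^{\mathsf T}B=bI .$$

By (F1) and (2), $m$ is an integer, $\theta=m+a-2\ge m$, and $k=ma+(m-1)^2$. Hence
$$a\mid(m-1)^2,\qquad j=m+\frac{(m-1)^2}{a}>m. \tag{5}$$

A local graph has $vj/(a+1)$ maximal cliques. Its vertex–clique incidence matrix $Z$ satisfies $ZZ^{\mathsf T}=M_x+jI$, which is nonsingular. So there are at least $v$ maximal cliques, and we obtain the known inequality [1]
$$j\ge a+1,\qquad\text{that is,}\qquad b\ge(\lambda+1)^2. \tag{6}$$

For $m\le5$, conditions (5) and (6) leave four possibilities.

| $(m,a)$ | parameters | obstruction |
|---|---|---|
| $(3,2)$ | $(91,10,1,1)$ | multiplicity $260/6$ is not an integer |
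| $(4,3)$ | $(400,21,2,1)$ | none |
| $(5,2)$ | $(651,26,1,1)$ | multiplicity $3224/10$ is not an integer |
| $(5,4)$ | $(1189,36,3,1)$ | clique count $1189\cdot9/5$ is not an integer |

If $m\ge6$, then $j\ge10$. Indeed, $j\le9$ would give $a\le8$ and then $j\ge6+25/8>9$. So **either the parameters are $(400,21,2,1)$, or $m\ge6$ and $j\ge10$.**

### 4.2. Two transfers

Fix $x$ and $g\in H_x$ with $|g|=1$, and write $E=E_g$. For $u\in N(x)$ and $z\in N(u)$ put
$$w_u=W_{xu}g,\qquad g_u=T_{xu}g=B_{xu}w_u,\qquad w_{uz}=W_{uz}g_u,\qquad g_{uz}=T_{uz}g_u=B_{uz}w_{uz}.$$
Then $g_{uz}\in H_z$ and $|g_{uz}|^2=b|w_{uz}|^2$. Applying Lemma 2 twice,
$$\langle g,A^2f\rangle=\langle M_xg,Af\rangle+\sum_u\langle M_ug_u,f\rangle+\sum_{(u,z)}\langle g_{uz},f\rangle. \tag{7}$$

There are $v^2$ pairs $(u,z)$. Call a pair *far* if $d(x,z)=2$, and *near* otherwise. For a far pair, $N(x,z)$ induces a perfect matching; let $u'$ be the partner of $u$ in it. Define
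$$\hat g_{uz}=\tfrac12(g_{uz}+g_{u'z})\ \text{ for far pairs},\qquad \hat g_{uz}=g_{uz}\ \text{ for near pairs}.$$
Then $\hat g_{uz}\in H_z$, and replacing $g_{uz}$ by $\hat g_{uz}$ does not change the last sum in (7). Moreover
$$\sum_{(u,z)}|\hat g_{uz}|^2=\tfrac12(\Sigma_1+\Sigma_2+\Sigma_3), \tag{8}$$
where
$$\Sigma_1=\sum_{\rm all}|g_{uz}|^2,\qquad\Sigma_2=\sum_{\rm near}|g_{uz}|^2,\qquad\Sigma_3=\sum_{\rm far}\langle g_{uz},g_{u'z}\rangle.$$

**Step 1: a formula for $w_{uz}$.** Fix $u$, write $B=B_{xu}$ and $C=C_{xu}$, and set
$$p=\frac{kb}v<1,\qquad Q=\frac kv(kI-C),\qquad h_u=p\,w_u+BQw_u\in H_u .$$
For $w$ of sum zero on $N(x,u)$ we have $M_uw=Cw+Bw$. The identity $M_u^2w=(k-1)w+(\lambda-1)M_uw$ then gives
$$M_uBw=bw+B((\lambda-1)I-C)w.$$
Consequently
$$(kI-M_u)h_u=\big[p(kI-C)-bQ\big]w_u+B\big[((k-\lambda+1)I+C)Q-pI\big]w_u.$$
The first bracket is zero. The second equals $\frac kv\big(k(b+2)-\lambda-b\big)I=kI$. Thus $h_u-M_uh_u/k=g_u$, and so
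$$w_{uz}(s)=h_u(s)-h_u(z)+g_u(z)\qquad(s\in N(u,z)). \tag{9}$$
The eigenvalues of $C$ are $\lambda$ and $-1$, and $Q-pI=\frac kv((\lambda+1)I-C)$. By (6),
$$0\preceq Q-pI\preceq\frac{\lambda+2}{b}\,I\preceq I. \tag{10}$$

**Step 2: the sum $\Sigma_1$.** By Lemma 3(a) applied at $u$,
$$\sum_{z\in N(u)}|w_{uz}|^2=k\big(|h_u|^2-|h_u-g_u|^2\big)=k\big(2\langle h_u,g_u\rangle-|g_u|^2\big)=kb\,\langle w_u,(2Q-I)w_u\rangle .$$
Summing over $u$ and using Lemma 3(a),(b) at $x$,
$$\Sigma_1=kb^2\,E\Big[\frac{2k(k-\tau)}v-1\Big]. \tag{11}$$

**Step 3: the sum $\Sigma_2$.** For near pairs $g_u(z)=0$. Since $h_u(x)=0$, formula (9) gives $w_{ux}=pw_u$. For $z\in N(x,u)$, the function $w_{uz}$ takes the following values:

- $-pw_u(z)$ at $x$;
- $p(w_u(s)-w_u(z))$ at the $\lambda$ neighbours $s$ of $z$ in $N(x,u)$;
- $((Q-pI)w_u)(z)$ at the $b$ neighbours of $z$ in $F(x,u)$.

The sum of $(w_u(s)-w_u(z))^2$ over ordered adjacent pairs in $N(x,u)$ is $2\langle w_u,(\lambda I-C)w_u\rangle\le2(\lambda+1)|w_u|^2$. By (10) and (6),
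$$\Sigma_2\le b\Big(2+2(\lambda+1)+\frac{(\lambda+2)^2}b\Big)E[1]\le b(2\lambda+7)\,E[1]. \tag{12}$$

**Step 4: the sum $\Sigma_3$.** Fix a far pair $(u,z)$, and put
$$S=N(u)\cap N(u')\cap N(z),\qquad X=N(u,z)\setminus(S\cup\{u'\}),\qquad X'=N(u',z)\setminus(S\cup\{u\}).$$
Then $|S|=\lambda$, and $S\cup\{z\}$ is one of the disjoint cliques forming $N(u,u')$. The vertex $x$ lies in a different one. So every vertex of $S\cup\{z\}$ lies in $F(x,u)$ and has $u'$ as its only neighbour in $N(x,u)$. By (9),
$$w_{uz}(s)=w_u(u')\quad(s\in S),\qquad w_{uz}(u')=w_u(u')-((Q-pI)w_u)(u').$$
Since $w_{uz}$ has sum zero,
$$\sum_{s\in X}w_{uz}(s)=-(R_uw_u)(u'),\qquad\text{where }R_u=(\lambda+1)I-(Q-pI).$$
By (10), $\|R_u\|\le\lambda+1$. The same statements hold with $u$ and $u'$ exchanged.

Now work inside $\Gamma_z$. Only vertices $y$ at distance two from both $u$ and $u'$ contribute to $\langle g_{uz},g_{u'z}\rangle$. Such a vertex contributes $w_{uz}(s)\,w_{u'z}(s')$, where $s$ is its common neighbour with $u$, and $s'$ is its common neighbour with $u'$. Either $s=s'\in S$, or $(s,s')\in X\times X'$.

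- Each $s\in S$ arises from exactly $b$ vertices $y$, namely its neighbours outside the clique $S\cup\{u,u'\}$.
- Each $(s,s')\in X\times X'$ arises from exactly one $y$. Indeed, $s$ and $s'$ are distinct. They are nonadjacent, since otherwise $s$ and $u'$ would have the two common neighbours $u,s'$. So they have a unique common neighbour $y$, which is neither $u$ nor $u'$. If $y\sim u$, then $u$ and $s'$ would have the two common neighbours $u',y$. So $y\not\sim u$, and likewise $y\not\sim u'$.

Therefore
$$\langle g_{uz},g_{u'z}\rangle=b\lambda\,w_u(u')\,w_{u'}(u)+(R_uw_u)(u')\,(R_{u'}w_{u'})(u).$$
Each ordered adjacent pair $(u,u')$ in $N(x)$ arises from exactly $b$ vertices $z$. Apply Lemma 3(c) to the first term, and Cauchy–Schwarz with Lemma 3(a) to the second. This gives
$$\Sigma_3\le b\,E\big[(\lambda+1)^2-b\lambda\eta/k\big]. \tag{13}$$

**Step 5: the contraction factor.** Put
$$\Phi(\eta)=\frac{2k(k-\tau(\eta))}v-1+\frac{(\lambda+2)^2+4}{kb}-\frac{\lambda\eta}{k^2},\qquad \kappa=p^2\max_{\eta\in\{\theta,-m\}}\frac{k+\eta}{2(k-\eta)}\,\Phi(\eta).$$
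By (8) and (11)–(13),
$$\sum|\hat g_{uz}|^2\le\tfrac12kb^2E[\Phi]\le\kappa v^2.$$
Since there are $v^2$ pairs, the last sum in (7) is at most $v^2\sqrt\kappa\,D(f)$ in absolute value.

Let $\beta^2=(k+\theta)/(k-\theta)$. Then $\sum_u|g_u|^2=bE[1]\le\beta^2v$. Each $M_y$ has norm $\theta$ on $H_y$. So the middle sum in (7) is at most $\theta\beta vD(f)$ in absolute value. By (4), the first term is at most $\theta D(Af)\le\theta(\beta v+\theta)D(f)$ in absolute value. Thus $P^2$ has factor
$$q=\sqrt\kappa+\frac{2\beta\theta}v+\frac{\theta^2}{v^2}.$$

### 4.3. Estimating $q$

For $(400,21,2,1)$ we have $\theta=5$, $m=4$, $b=18$, $p=0.945$ and $\beta^2=13/8$. Also $\tau(5)=5/13$ and $\tau(-4)=-8/17$. This gives $\Phi(5)<1.195$ and $\Phi(-4)<1.33$. Hence $\kappa<0.87$ and $q<0.933+0.032+0.001<0.97$.

Now let $m\ge6$ and $j\ge10$. We have $v>kb$, $k=ja\ge20$, $b=(j-1)a\ge18$ and $k>\theta m$. Also $\tau(\theta)\ge0$, and $\tau(-m)\ge-1$ because $am\le k$. Finally $(\lambda+2)^2+4\le\frac{13}4a^2$. Therefore
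$$\Phi(\theta)\le\frac{j+1}{j-1}+\frac{13}{4j(j-1)}<1.26,\qquad \Phi(-m)\le\frac{j+1}{j-1}+\frac{13}{4j(j-1)}+\frac2b+\frac1k<1.43,$$
$$\beta^2<\frac{m+1}{m-1}\le\frac75,\qquad\frac\theta v<\frac1{mb}\le\frac1{108}.$$
So $\kappa<\max(0.7\cdot1.26,\ 0.5\cdot1.43)=0.882$, and $q<0.940+0.022+0.001<0.97$.

Since $j>m$, the same inequalities give $q\le1/\sqrt2+O(1/m)$. By (5), each $m$ occurs for only finitely many parameter sets. This proves Proposition 4. ∎

## 5. The case $\mu\ge2$

**Lemma 5.** Let $\mu\ge2$. The hypothesis of (4) holds

- (i) with $r=\dfrac{m(m+6)}{2(m-1)^2}$, if $\lambda\le3m\mu$;
- (ii) with $r=\dfrac1{m-1}$, if all local graphs are point graphs of partial geometries and $m(\mu-m)\le k$.

*Proof.* Suppose that $\sum_u\langle w_u,\sigma(C_{xu})w_u\rangle\le E_g[\psi]$ for a function $\psi$ of $\eta$. By (3) and $kb/\mu<v$, we may then take for $r$ any positive upper bound on the two numbers
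$$r_\eta=\frac{(k+\eta)\,\psi(\eta)}{(k-\eta)\,\mu b}.$$
From (2) we obtain
$$\theta-\tau(\theta)=\frac{\theta m(\theta+1)}{k+\theta},\qquad\theta-\tau(-m)=\frac{\theta k+m(\mu-m)}{k-m},\qquad\frac\theta{k-\theta}<\frac1{m-1}. \tag{14}$$

(i) By Lemma 3(a),(b),(d), we may take $\psi(\eta)=\sigma(\tau(\eta))$. Since $\tau(\theta)\le\lambda/m\le3\mu$, (14) gives
$$r_\theta=\frac{\theta m\,(m+\tau(\theta))}{(k-\theta)\,\mu\,(m-1)}\le\frac{m(m+3\mu)}{\mu(m-1)^2}\le\frac{m(m+6)}{2(m-1)^2}.$$

Next, $\lambda(m-\theta)\le\mu m$, because $m>\theta$ implies $\lambda<\mu$. Hence
$$\sigma(\tau(-m))\le\theta m+\frac{\lambda m(m-\theta)}{k-m}\le\theta m+\frac{\mu m^2}{k-m}.$$
Using $k+m\ge m(\theta+1)$, $\mu\ge2$ and $\theta\ge1$,
$$r_{-m}\le\frac{\theta m}{\mu b}+\frac{m^2}{(k+m)b}\le\frac m{m-1}\Big(\frac\theta{2(\theta+1)}+\frac1{(\theta+1)^2}\Big)\le\frac m{2(m-1)}.$$

(ii) The point graph of a partial geometry $\mathrm{pg}(s,t,\alpha)$ has $m=t+1$, $\theta=s-\alpha$ and $\mu=m\alpha$. The neighbourhood of a point is partitioned into $m$ cliques of size $s$, and each of its vertices has $\alpha-1$ neighbours in every other clique.

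So $C$ acts as $\theta$ on zero-sum functions that are constant on each clique. On functions with sum zero on each clique, its eigenvalues are at most $t(\alpha-1)-1$. By (3), every eigenvalue $\xi$ of $C$ on zero-sum functions has $\sigma(\xi)\ge0$, so $\xi\le\theta$. Each such eigenvalue therefore satisfies
$$\sigma(\xi)\le t\alpha\,(\theta-\xi)=\frac{\mu(m-1)}m(\theta-\xi).$$
By Lemma 3(a),(b), we may take $\psi=\frac{\mu(m-1)}m(\theta-\tau)$. Then (14) gives
$$r_\theta=\frac\theta{k-\theta}<\frac1{m-1},\qquad r_{-m}=\frac{\theta k+m(\mu-m)}{(k+m)\,m\,(\theta+1)}<\frac1m.\qquad∎$$

**Proposition 6.** Suppose $\mu\ge2$ and the local graphs are not all square lattice graphs or all triangular graphs. Outside a finite list of parameter sets, $P^2$ has factor $3/4$.

*Proof.* If $\lambda>3m\mu$, then by (F4) the local graphs are point graphs of partial geometries, and $m\ge3$. Also $k>\lambda>m\mu$. So Lemma 5(ii) gives $r\le1/2$.

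If $\lambda\le3m\mu$, then (F1), (F3) and (2) bound $v$ in terms of $m$. So $m\to\infty$ as $v\to\infty$, and Lemma 5(i) gives $r\le1/2+o(1)$.

In both cases, (4) and (F2) show that $P$ has factor $1/\sqrt2+o(1)$ as $v\to\infty$. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Let $i=\lceil\ln(16v/k)/0.06\rceil$. By Proposition 4, $P^{2i}$ has factor
$$0.97^i\le e^{-0.03i}\le\tfrac14\sqrt{k/v}.$$
Lemma 1 gives $\operatorname{diam}\Gamma\le8i+4\le134\ln(16v/k)+12$.

The case $\mu=1$, $\lambda=0$ is covered by Weetman's bound for $\mu>\lambda$. The case $\mu\ge2$ is covered by (1). Alternatively, it follows from Theorem B together with Weetman's bound for partial geometries. A graph of finite valency and finite diameter is finite, so the conjecture holds. ∎

**Proof of Theorem B.** The case $\mu=k$ was handled in Section 2. If $\mu=1$ and $\lambda=0$, then $k\in\{2,3,7,57\}$ by the Hoffman–Singleton theorem [3]. So, by Propositions 4 and 6, $P^2$ has factor $3/4$ outside a finite list of parameter sets.

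In that case take $i=\lceil\log_{4/3}(100\sqrt{v/k})\rceil$. Lemma 1, with $n=2i$ and $\delta\le0.02$, gives
$$\operatorname{diam}\Gamma\le\frac{4i+2}{0.98}\le5\log_2(v/k)+72 .$$
For each parameter set on the finite list, the diameter is bounded by (1), by the estimate in Theorem A, or by Weetman's bound. Choose $C_0\ge72$ larger than all these bounds. ∎

**Sharpness.** For the graphs below see [2, Chapter 9]. The alternating forms graph has as vertices the alternating $n\times n$ matrices over $\mathbb F_2$, two being adjacent when their difference has rank $2$. Its diameter is $\lfloor n/2\rfloor$. For $n\ge4$, its local graph is the intersection graph of the lines of $\mathrm{PG}(n-1,2)$. This is strongly regular with
$$v=\frac{(2^n-1)(2^{n-1}-1)}3,\qquad k=3(2^{n-1}-2),\qquad\mu=9,\qquad m=3.$$
Since $v/k<2^n$, the diameter is at least $\frac12\log_2(v/k)-\frac12$.

The Johnson graph $J(2n,n)$ is locally the $n\times n$ lattice graph, and the halved $n$-cube is locally the triangular graph $T(n)$. Both have diameter $(2+o(1))\,v/k$, so both exceptions are necessary.

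**Proof of Theorem C.** Here $v=(s+1)(st+1)$, $k=s(t+1)$, $\theta=s-1$ and $m=\mu=t+1$. Higman's inequalities $s\le t^2$ and $t\le s^2$ [2] give $v/k\le t^2+1$ and $\max(\theta,m)/v\le2/t$.

By Lemma 5(ii) and (4), $P$ has factor $t^{-1/2}+2/t$. In Lemma 1 with $n=3$ we therefore have
$$\delta\le2\sqrt{t^2+1}\,\big(t^{-1/2}+2/t\big)^3 .$$
The right side decreases in $t$ and is less than $1/9$ at $t=600$. So $\operatorname{diam}\Gamma<9$ for $t\ge600$. Only finitely many pairs $(s,t)$ remain, and Weetman's bound $k+1$ covers them. ∎
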